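\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the Samotij--Sudakov theorem]{A short proof of the Samotij--Sudakov theorem on monotone subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Erd\H{o}s and Szekeres, a sequence of $n>k^2$ numbers has a monotone subsequence of length $k+1$. Samotij and Sudakov found the least possible number of such subsequences when $k$ is large and $n\le k^2+ck^{3/2}/\log k$. They also showed that in an extremal sequence these subsequences all go in the same direction, unless $n=k^2+k+1$. We give a short, elementary proof of both statements. Its main step is one counting lemma, based on a partition of a poset into antichains that is centred at the narrowest level.
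\end{abstract}

\maketitle

\section{Introduction}

Many theorems in combinatorics say that a large enough structure contains a certain configuration. Each of them has a counting version, which asks how many copies of the configuration appear once the threshold is passed. Well-known instances are the Erd\H{o}s--Rademacher problem on cliques in graphs~\cite{LoSi} and Goodman's theorem on monochromatic triangles~\cite{Go}.

This paper concerns the counting version of the theorem of Erd\H{o}s and Szekeres~\cite{ErSz}, by which a permutation of length greater than $k^2$ has a monotone subsequence of length $k+1$. Write $m_k(\sigma)$ for the number of such subsequences in a permutation $\sigma$, and $m_k(n)$ for the minimum of $m_k(\sigma)$ over $\sigma\in S_n$. Let $\tau_{k,n}\in S_n$ consist of $k$ increasing runs, each of length $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ and each lying entirely below the previous one.

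\begin{conj}[Myers~\cite{My}]
  \label{conj:Myers}
  For all $k$ and $n$, we have $m_k(n)=m_k(\tau_{k,n})$.
\end{conj}

Myers deduced the case $k=2$ from Goodman's formula. The case of $k=3$ and large $n$ was settled with flag algebras by Balogh, Hu, Lidick\'y, Pikhurko, Udvari, and Volec~\cite{Ba}. For large $k$, Samotij and Sudakov~\cite{SaSu} proved the conjecture in a window above the threshold $k^2$.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{SaSu}, in the following form. (The constant obtained there is $1/300$ in place of $1/12$.)

\begin{thm}[Samotij and Sudakov]
  \label{thm:main}
  Let $k$ be sufficiently large and let $n\le k^2+k^{3/2}/(12\log_2k)$. Then $m_k(n)=m_k(\tau_{k,n})$. If moreover $n\ne k^2+k+1$, then in every $\sigma\in S_n$ with $m_k(\sigma)=m_k(n)$ the monotone subsequences of length $k+1$ are all increasing or all decreasing.
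\end{thm}

Several ideas below are due to Samotij and Sudakov: the induction on $n$, the exchange of elements between two antichains (Lemma~\ref{lemma:exchange}), the repeated doubling of chains (Lemma~\ref{lemma:surplus}), and the use of connected sets to produce antichains (Claim~\ref{claim:local}). We prove all of these in the form that we need.

Two things are new. The main one is the centred partition of Section~\ref{sec:decomposition}, together with Lemma~\ref{lemma:count}. This lemma replaces their successive lower bounds on the sizes of the levels, their lemma on distinguishing maximum chains by small subsets, and their classification of almost extremal posets. The other is that we choose between chains and antichains once, by means of the Erd\H{o}s--Szekeres theorem, instead of alternating between the two in a pruning process. The Kruskal--Katona theorem is not needed either.

\subsection{Chains and antichains in posets}

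As in~\cite{SaSu}, we regard $\sigma\in S_n$ as the poset on $\{1,\dots,n\}$ in which $i$ is below $j$ when $i<j$ and $\sigma(i)<\sigma(j)$. Chains are then increasing subsequences and antichains are decreasing ones. Call such a poset a \emph{permutation poset}. Subposets of permutation posets are again of this kind. Replacing $\sigma(i)$ by $n+1-\sigma(i)$ turns $P$ into a permutation poset $P^*$ whose chains are the antichains of $P$, and vice versa.

An \emph{$r$-chain} or \emph{$r$-antichain} is one with $r$ elements. The \emph{height} and \emph{width} of a poset are the largest sizes of a chain and of an antichain. Let $h_k(P)$ be the total number of $(k+1)$-chains and $(k+1)$-antichains in $P$, and put $T(n)=m_k(\tau_{k,n})$. Theorem~\ref{thm:main} is contained in the next statement.

\begin{thm}
  \label{thm:posets}
  Let $k$ and $n$ be as in Theorem~\ref{thm:main}, and let $P$ be a permutation poset with $n$ elements. Then $h_k(P)\ge T(n)$. If equality holds and $P$ has both a $(k+1)$-chain and a $(k+1)$-antichain, then $n=k^2+k+1$ and $P$ has height and width $k+1$.
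\end{thm}

For $n>k^2$ we always write
\[
n=km+q,\qquad m=k+\ell,\qquad \ell\ge0,\qquad 1\le q\le k.
\]
Since $\tau_{k,n}$ has $q$ runs of length $m+1$ and $k-q$ runs of length $m$,
\begin{equation}
  \label{eq:T}
  T(n)=k\binom{m}{k+1}+q\binom mk
  \qquad\text{and}\qquad
  T(n)-T(n-1)=\binom mk .
\end{equation}

\subsection{Outline of the paper}

Section~\ref{sec:decomposition} contains the centred partition and the counting lemma, and Section~\ref{sec:auxiliary} contains two small tools. After a sketch of the argument in Section~\ref{sec:outline}, we treat posets that are large for their height in Section~\ref{sec:surplus}. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:posets} and recover the description of the extremal posets given in~\cite{SaSu}. References to numbered statements of~\cite{SaSu} follow the arXiv version.

\section{A centred decomposition into antichains}
\label{sec:decomposition}

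Two elements of a poset are \emph{neighbours} if they are distinct and comparable. The \emph{level} $A_i$ consists of those $x$ for which the longest chain with top element $x$ has $i$ elements. The levels are antichains, they partition the poset, and a chain of maximum size has its $i$th element in $A_i$ (cf.~\cite{Mi}).

In this section $\ell\ge1$, and $P$ is any poset with $n=km+q$ elements and height $m$. Let $A_i'$ be the set of elements of $A_i$ that lie on an $m$-chain. Then $A_m'=A_m$. Moreover, an element of $A_{i-1}$ with a neighbour in $A_i'$ belongs to $A_{i-1}'$.

Choose an index $p$ for which $a=|A_p'|$ is as small as possible. As $am\le n<(k+1)m$, we have $a\le k$. Define
\[
W_i=
\begin{cases}
  A_i & \text{if } i<p,\\
  A_p' & \text{if } i=p,\\
  A_i'\cup(A_{i-1}\setminus A_{i-1}') & \text{if } i>p,
\end{cases}
\qquad\qquad
Y_i=
\begin{cases}
  A_{i+1}' & \text{if } i<p,\\
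  A_{i-1}' & \text{if } i>p.
\end{cases}
\]
By the remarks above, $W_1,\dots,W_m$ are antichains that partition $P$. For $i\ne p$, the set $Y_i$ has at least $a$ elements, and
\begin{equation}
  \label{eq:neighbours}
  \text{each $y\in Y_i$ has a neighbour in $W_i$, and all such neighbours lie in $A_i'$.}
\end{equation}
Let $F=\{i:|W_i|>k\}$, so that $p\notin F$. Comparing sizes gives
\begin{equation}
  \label{eq:excess}
  \sum_{i\in F}(|W_i|-k)\ \ge\ \sum_{i\ne p}(|W_i|-k)\ =\ q+k-a .
\end{equation}
Both kinds of antichain $W_i$ occur in~\cite{SaSu}. The point of joining them at $p$ is that the single number $a$ both bounds every $|Y_i|$ and appears in~\eqref{eq:excess}.

The \emph{degree} of an element $y$ of $Y_i$ is the number of its neighbours in $W_i$. For $i\ne p$, let $b_i$ be the number of elements of $Y_i$ of degree one, and let
\[
e_i=\sum_{y\in Y_i}(\deg y-1)\ \ge\ |Y_i|-b_i .
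\]
Let $\alpha_i$ be the number of $(k+1)$-antichains in $W_i\cup Y_i$ that meet $W_i$. Finally, put $U=\binom{m-2}{k-1}=\binom{m-2}{\ell-1}$. The following lemma adapts the standard construction of a basis of paths in an acyclic digraph (see, e.g.,~\cite{Mc}).

\begin{lemma}
  \label{lemma:count}
  The number of $(k+1)$-chains in $P$ is at least $U\big(a+\sum_{i\ne p}e_i\big)$, and the number of $(k+1)$-antichains is at least $\sum_{i\ne p}\alpha_i$.
\end{lemma}

\begin{proof}
  For each $i\ne p$ and $y\in Y_i$, call one neighbour of $y$ in $W_i$ its \emph{default}. If $x$ is any other neighbour of $y$ in $W_i$, call the pair $\{x,y\}$ a \emph{branch}. There are $\sum e_i$ branches. By~\eqref{eq:neighbours}, one can follow defaults away from level $p$ all the way to level $1$ or level $m$.

  For $z\in A_p'$, following defaults from $z$ in both directions gives an $m$-chain with no branch. Take its $(k+1)$-subsets that contain $z$. There are $\binom{m-1}{k}\ge U$ of them.

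  For a branch $\{x,y\}$ as above, build an $m$-chain as follows. From $x$, follow defaults away from level $p$. From $y$, walk to $A_p'$ along any $m$-chain through $y$, and then follow defaults on the other side of $p$. Take the $U$ subsets of size $k+1$ of this chain that contain $x$ and $y$.

  No set is taken twice. Indeed, a set of the first kind contains no branch, and $z$ is its only element in $A_p'$. In a set of the second kind, $\{x,y\}$ is the branch farthest from level $p$.

  An antichain counted by $\alpha_i$ also determines $i$: of the indices $j$ such that it meets $W_j$, the one farthest from $p$ is $i$.
\end{proof}

\section{Auxiliary lemmas}
\label{sec:auxiliary}

Let $W$ and $Y$ be disjoint antichains. For $X\subseteq Y$, let $N(X)$ be the set of elements of $W$ with a neighbour in $X$. We shall often use that
\begin{equation}
  \label{eq:exchange}
  X\cup\big(W\setminus N(X)\big)\quad\text{is an antichain of size }|W|+|X|-|N(X)| .
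\end{equation}
The two lemmas below are variants of Lemmas~6.2 and~3.4 of~\cite{SaSu}.

\begin{lemma}
  \label{lemma:exchange}
  Let $W$ and $Y$ be disjoint antichains in a poset $P$ with $|W|>k$, and suppose that $h_k(P)\le2^d$ for an integer $d\le k$. Then there are at most $d$ pairwise disjoint nonempty sets $X\subseteq Y$ with $|N(X)|\le|X|$. In particular, at most $d$ elements of $Y$ have exactly one neighbour in $W$.
\end{lemma}

\begin{proof}
  Suppose that $X_1,\dots,X_{d+1}$ are such sets. For $J\subseteq\{1,\dots,d+1\}$, apply~\eqref{eq:exchange} to $\bigcup_{j\in J}X_j$. The resulting antichain has more than $k$ elements, so it has a $(k+1)$-subset that meets $X_j$ exactly when $j\in J$. Hence $h_k(P)\ge2^{d+1}$, a contradiction.
\end{proof}

\begin{lemma}
  \label{lemma:connected}
  A multigraph with $e$ edges and $\kappa$ components has at least $r(e-r\kappa)$ nonempty connected sets of at most $r$ edges.
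\end{lemma}

\begin{proof}
  List the edges of each component so that every initial segment is connected. At least $e-r\kappa$ edges $f$ are in position $r$ or later in their list. For such an $f$ and each $j\in\{1,\dots,r\}$, grow $\{f\}$ to a connected set of $j$ edges inside the initial segment ending at $f$. This set determines both $f$ and $j$.
\end{proof}

\section{Outline of the proof}
\label{sec:outline}

If $P$ has a chain or an antichain with $m+1$ elements, we delete one of these elements and use induction. Otherwise we pass to $P^*$ if necessary, so that many elements are needed to meet all $(k+1)$-chains. For $\ell\ge2$, the lemma of Section~\ref{sec:surplus} then shows that $P$ has height $m$ and that $a$ is close to $k$.

It remains to apply Lemma~\ref{lemma:count}. Let $i\in F$. By Lemma~\ref{lemma:exchange}, almost every element of $Y_i$ has degree at least two, so $i$ contributes about $aU$ chains. By~\eqref{eq:excess}, there are at least $(q+k-a)/\ell$ such indices. The resulting count matches $T(n)$ up to lower-order terms. These terms matter only when $|W_i|=m$, and then the antichains counted by $\alpha_i$ make up the difference. For $\ell=1$ there are no error terms at all.

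\section{Posets with large surplus}
\label{sec:surplus}

In~\cite{SaSu}, the \emph{surplus} of a poset $Q$ of height $t$ is $|Q|-tk$. We show that a large surplus allows us to destroy all $(k+1)$-chains cheaply, unless $h_k(Q)$ is large. The doubling of chains in the proof comes from~\cite[Lemma~5.1]{SaSu}; here it is carried out in one sweep through the levels.

\begin{lemma}
  \label{lemma:surplus}
  Let $d$ and $\ell$ be nonnegative integers with $(d+1)(d+\ell)<k/100$, and let $t\ge k$. Let $Q$ be a poset of height at most $t$ and width at most $k+\ell$, with $h_k(Q)\le2^d$ and $|Q|\ge tk+k/100$. Then some set of at most $(t-k)k/100$ elements meets every $(k+1)$-chain of $Q$.
\end{lemma}

\begin{proof}
  We use induction on $t$, the case $t=k$ being trivial. For $t>k$, it suffices to find a set $B$ of at most $k/100$ elements that meets every $t$-chain, because the lemma then applies to $Q\setminus B$ and $t-1$.

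  Let $A_1,\dots,A_t$ be the levels of $Q$, and put $Z_1=A_1$. For $i=1,\dots,t-1$ in turn, given $Z_i\subseteq A_i$, form the antichain
  \[
  V_i=Z_i\cup\{y\in A_{i+1}: y\text{ has no neighbour in }Z_i\}.
  \]
  \emph{Mark} $i$ if $|V_i|>k$ and at most $d$ indices have been marked so far. If $i$ is marked, let $B_i$ be the set of elements of $A_{i+1}$ with exactly one neighbour in $Z_i$; otherwise let $B_i=\emptyset$. Then put $Z_{i+1}=A_{i+1}\setminus(V_i\cup B_i)$.

  Lemma~\ref{lemma:exchange}, applied to $V_i$ and $B_i$, gives $|B_i|\le d$. So $B=\bigcup_iB_i$ has at most $d(d+1)<k/100$ elements. The sets $V_1,\dots,V_{t-1},Z_t,B$ partition $Q$. If at most $d$ indices were marked, then every unmarked $V_i$ would have at most $k$ elements, and
  \[
  |Q|\le tk+(d+1)\ell+d^2<tk+k/100 .
  \]
  Hence exactly $d+1$ indices are marked.

  Suppose that a $t$-chain $x_1<\dots<x_t$ avoids $B$. By induction, $x_i\in Z_i$ for all $i$, so $Z_t$ is nonempty. Every element of $Z_{i+1}$ has a neighbour in $Z_i$, and at least two if $i$ is marked. Descending from $x_t$, we therefore find $2^{d+1}$ chains of size $t$, any two of which differ at a marked level. Restricting them to $k+1$ levels that include the marked ones gives $h_k(Q)\ge2^{d+1}$, a contradiction.
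\end{proof}

\section{Proof of Theorem~\ref{thm:posets}}
\label{sec:proof}

Fix a large $k$. We use induction on $n$. For $n\le k^2$ we have $T(n)=0$ and there is nothing to prove, so let $n>k^2$. Asymptotic notation refers to $k\to\infty$ and is uniform in $n$. Put $d=\lfloor\sqrt k/11\rfloor$. Since $\ell\le\sqrt k/(12\log_2k)$, we have
\begin{equation}
  \label{eq:parameters}
  \begin{gathered}
    T(n)\le k\binom{m+1}{\ell}\le k(2k)^\ell\le2^d,\\
    (d+1)(d+\ell)<k/100,\qquad \ell(d+4\ell)=o(k).
  \end{gathered}
\end{equation}

\subsection{Posets of height or width larger than $m$}
\label{sec:long}

By symmetry, we may assume that $P$ has an $(m+1)$-chain $K$. Each $x\in K$ lies in $\binom mk$ subsets of $K$ of size $k+1$. By induction and~\eqref{eq:T},
\[
h_k(P)\ \ge\ h_k(P-x)+\binom mk\ \ge\ T(n).
\]

Suppose that equality holds. Then no element of $K$ lies in a $(k+1)$-antichain, and $h_k(P-x)=T(n-1)$ for $x\in K$. We show that $P$ has no $(k+1)$-antichain at all. If it has one, then so does $P-x$, and hence $n-1>k^2$. If $P-x$ has no $(k+1)$-chain, then $m=k$, as $K-x$ is an $m$-chain. If it has one, then by induction $n-1=k^2+k+1$, so $m=k+1$, and $P-x$ has height $k+1$. In both cases $P-x$ has height $m$ and more than $km$ elements. One of its levels therefore has more than $k$ elements. This level meets the $m$-chain $K-x$, a contradiction.

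\subsection{Posets of height and width at most $m$}
\label{sec:bounded}

Here $km<n\le m^2$, so $\ell\ge1$. We assume that $h_k(P)\le T(n)$, and we shall deduce that $h_k(P)=T(n)$ and $\ell=q=1$. This will complete the proof.

If a set $S$ meets all $(k+1)$-chains and a set $S^*$ meets all $(k+1)$-antichains, then $|S|+|S^*|\ge n-k^2=k\ell+q$ by the Erd\H{o}s--Szekeres theorem. Replacing $P$ by $P^*$ if necessary, we may thus assume that
\begin{equation}
  \label{eq:orientation}
  \text{a set meeting all $(k+1)$-chains has at least $(k\ell+q)/2$ elements.}
\end{equation}

\subsubsection{The case $\ell\ge2$}

By~\eqref{eq:parameters}, Lemmas~\ref{lemma:exchange} and~\ref{lemma:surplus} are available in $P$ and its subposets. If $q\ge k/100$, then Lemma~\ref{lemma:surplus} with $Q=P$ and $t=m$ contradicts~\eqref{eq:orientation}. Next, suppose that a set $S$ of at most $0.99k$ elements meets every $m$-chain. Lemma~\ref{lemma:surplus} with $Q=P\setminus S$ and $t=m-1$ shows that all $(k+1)$-chains of $P$ can be met by at most
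\[
0.99k+(\ell-1)k/100\ \le\ k\ell/2
\]
elements, again contradicting~\eqref{eq:orientation}. In particular $P$ has height $m$, so Section~\ref{sec:decomposition} applies. As $A_p'$ meets every $m$-chain, we have shown that
\begin{equation}
  \label{eq:aq}
  q<0.01k\qquad\text{and}\qquad a>0.99k .
\end{equation}

\begin{claim}
  \label{claim:local}
  For every $i\in F$,
  \[
  e_i+\frac{\alpha_i}{U}\ \ge\ \frac{a}{\ell}\,\big(|W_i|-k\big)+4\ell .
  \]
\end{claim}

\begin{proof}
  Let $s$ be the number of elements of $Y_i$ of degree at least three. Then $e_i\ge a-b_i+s$, and $b_i\le d$ by Lemma~\ref{lemma:exchange}. If $|W_i|<m$, the right-hand side of the claim is at most $a-a/\ell+4\ell$. This is at most $a-d$, by~\eqref{eq:parameters} and~\eqref{eq:aq}, and we are done.

  So let $|W_i|=m$, in which case the right-hand side is $a+4\ell$. We may assume that $s<d+4\ell$, and it suffices to prove that $\alpha_i\ge(b_i+4\ell)U$.

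  As in~\cite[Lemma~6.11]{SaSu}, we obtain antichains from connected sets. Regard each element of $Y_i$ of degree two as an edge joining its two neighbours. This defines a multigraph $H$ on $W_i$ with $e(H)\ge a-b_i-s\ge(0.99-o(1))k$ edges. No component of $H$ has more edges than vertices, since~\eqref{eq:exchange} would then give an antichain larger than $m$. By Lemma~\ref{lemma:exchange}, at most $d$ components have as many edges as vertices. The remaining components are trees, so there are $m-e(H)$ of them. Thus $H$ has at most $(0.01+o(1))k$ components. By Lemma~\ref{lemma:connected}, it has at least $(8.9-o(1))k$ nonempty connected sets $X$ of at most $10$ edges.

  Each such $X$ satisfies $|N(X)|\le|X|+1$. By~\eqref{eq:exchange}, the number of $(k+1)$-antichains in $W_i\cup Y_i$ that meet $Y_i$ exactly in $X$ is at least
  \[
  \binom{m-|X|-1}{k+1-|X|}\ge\binom{m-11}{\ell-2}\ge\Big(1-\frac8k\Big)^{\ell}\binom{m-3}{\ell-2}.
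  \]
  As $\binom{m-3}{\ell-2}=\frac{\ell-1}{m-2}U$ and $\ell\ge2$, this is at least $(1-o(1))\frac{\ell}{2k}U$. Together, the sets $X$ therefore give at least $4\ell U$ antichains. In the same way, each of the $b_i$ elements of degree one is the trace on $Y_i$ of $\binom{m-1}{k}\ge U$ further antichains. All these antichains meet $W_i$, which proves the claim.
\end{proof}

By~\eqref{eq:excess}, we have $|F|\ell\ge q$. In particular $|F|\ge1$, and so $4|F|\ell\ge2(\ell+q)$. Lemma~\ref{lemma:count}, Claim~\ref{claim:local}, and~\eqref{eq:excess} now give
\[
\frac{h_k(P)}{U}\ \ge\ \frac{a(\ell+q+k-a)}{\ell}+2(\ell+q)\ \ge\ \frac{(k+2\ell)(\ell+q)}{\ell}.
\]
The second inequality is equivalent to $(k-a)(a-\ell-q)\ge0$, which follows from $a\le k$ and~\eqref{eq:aq}. On the other hand, $\ell^2\le k$ implies $m(m-1)\le k(k+2\ell)$, whence
\[
T(n)=\Big(\frac{k\ell}{k+1}+q\Big)\binom mk<(\ell+q)\,\frac{m(m-1)}{k\ell}\,U\le\frac{(k+2\ell)(\ell+q)}{\ell}\,U .
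\]
So $h_k(P)>T(n)$, contrary to our assumption.

\subsubsection{The case $\ell=1$}
\label{sec:one}

Now $m=k+1$, $U=1$, and $T(n)=(k+1)(q+1)-1$. By~\eqref{eq:orientation}, $P$ has height $m$ and $a\ge(k+q)/2$.

Let $i\in F$. Then $\alpha_i\ge1+b_i$, since we can take $W_i$ itself, or swap one element of $Y_i$ of degree one for its neighbour. Hence $e_i+\alpha_i\ge|Y_i|+1\ge a+1$. By Lemma~\ref{lemma:count} and~\eqref{eq:excess},
\begin{equation}
  \label{eq:one}
  \begin{split}
    h_k(P)\ \ge\ a+(a+1)|F|\ &\ge\ a+(a+1)(q+k-a)\\
    &=\ T(n)+(k-a)(a-q).
  \end{split}
\end{equation}
As $a-q\ge k-a\ge0$, the last term is at least $(k-a)^2$. So $h_k(P)=T(n)$ and $a=k$, and all our estimates are equalities. It remains to show that $q=1$. Equality means that $|F|=q$ and that:
\begin{itemize}
\item[(a)] if $i\in F$, then $|Y_i|=k$, $e_i=k-b_i$, and $\alpha_i=1+b_i$;
\item[(b)] if $i\notin F\cup\{p\}$, then $e_i=\alpha_i=0$.
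\end{itemize}

Let $i\in F$. By (a), we have already listed every antichain counted by $\alpha_i$. Therefore $b_i\le1$, since two elements of degree one could be swapped in together. Also $W_i=A_i'$, since by~\eqref{eq:neighbours} an element of $W_i\setminus A_i'$ would form an antichain with $Y_i$. For $i\notin F$ we have $k=a\le|A_i'|\le|W_i|\le k$. So $W_i=A_i'$ for all $i$. It follows that every element lies on an $m$-chain and $W_i=A_i$ for all $i$.

Suppose that some $i\in F$ is neither $1$ nor $m$. Then $A_i=Y_j$ for some $j$, and $j\notin F$ by (a). As $e_j=0$, there are only $k+1$ comparable pairs between $A_i$ and the $k$-element set $A_j$. So some element of $A_j$ has at most one neighbour in $A_i$. This gives $\alpha_j>0$, contrary to (b). Hence $F\subseteq\{1,m\}$.

By (b), the comparable pairs between two consecutive levels of size $k$ form a perfect matching. These levels thus split into $k$ disjoint chains. If $F=\{1,m\}$, then $q=2$. As $b_1,b_m\le1$, at least $k-2$ of the $k$ chains extend in two ways at each end, and so $h_k(P)\ge4(k-2)>3k+2=T(n)$. This is impossible, so $q=|F|=1$. Theorem~\ref{thm:posets} is proved. \qed

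\subsection{The extremal posets}

The finer description in~\cite[Theorem~1.6]{SaSu} can be read off from the proof. Let $n\ge k^2$ and $h_k(P)=T(n)$.

Suppose first that $P$ (or $P^*$) has no $(k+1)$-antichain. By Dilworth's theorem~\cite{Di}, it can be partitioned into $k$ chains, of sizes $n_1,\dots,n_k$ say, and $h_k(P)\ge\sum_j\binom{n_j}{k+1}$. If the largest size exceeds the smallest by two or more, then it is at least $k+1$, and moving one unit from it to the smallest strictly decreases the sum. Hence all the sizes are $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$.

Otherwise $n=k^2+k+1$ and, up to passing to $P^*$, we are in the situation at the end of Section~\ref{sec:one}. Reversing the order if necessary, let $F=\{1\}$, and put $b=b_1\le1$. Then $P\setminus A_1$ consists of $k$ levels of size $k$, with perfect matchings between consecutive levels. Since Lemma~\ref{lemma:count} is tight, $P$ has $2k-b$ chains and $1+b$ antichains of size $k+1$.

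By (a), all but $b$ elements of $A_2$ have degree two. They are the edges of a multigraph $H$ on $A_1$. By (a) and~\eqref{eq:exchange}, a nonempty $X\subseteq A_2$ with $|N(X)|\le|X|$ must be a single element of degree one. So $H$ is a forest with $1+b$ components, and the neighbour of an element of degree one is isolated in $H$. In a permutation, the neighbours of a point among the terms of a decreasing subsequence below it are consecutive terms, so the components of $H$ are paths.

Thus the comparability graph on $A_1\cup A_2$ is either a path with $2k+1$ vertices, or a path with $2k-1$ vertices together with a disjoint edge $x<y$. In the second case, the element of $A_3$ above $y$ has a neighbour in $A_1\setminus\{x\}$, as otherwise there would be a third $(k+1)$-antichain. These are the posets of~\cite[Example~1.7]{SaSu}, where both cases are shown to occur.

\section{Concluding remarks}

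Samotij and Sudakov asked whether arbitrary posets have the same minimum of $h_k$ as permutation posets~\cite[Question~1.5]{SaSu}. For $n\le k^2+2k$ the argument above shows that they do, and that Conjecture~\ref{conj:Myers} holds, for every $k\ge1$. Indeed, the lower bound in Section~\ref{sec:long} works equally well for a long chain and for a long antichain. In the remaining case $\ell=1$ and the width is at most $k+1$, so the height is $k+1$ and $n\le a+k(k+1)$. This gives $q\le a\le k$, and~\eqref{eq:one} yields $h_k(P)\ge T(n)$.

For $\ell\ge2$, our proof needs $P$ to be a permutation poset only in order to assume~\eqref{eq:orientation}. The range of $n$ is limited by Lemma~\ref{lemma:surplus}, which requires $\log T(n)=O(\sqrt k)$. We have not enlarged this range beyond a constant factor.

\end{document}
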